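\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\ot}{\otimes}
\newcommand{\trl}{\triangleleft}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Mm}{{\mathcal M}}
\newcommand{\s}[1]{_{\langle #1\rangle}}

\begin{document}
\title{Maschke's Theorem for Doi-Hopf modules\\ by comparison of coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Caenepeel, Ion, Militaru and Zhu showed that the functor forgetting
the coaction of Doi-Hopf modules is separable exactly when there is a total
$A$-integral. We give a short proof in which one computation yields both
implications. Every natural family of $k$-linear maps $C\ot M\to M$ has a
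coefficient $C\ot C\to A$, and the three axioms of a total $A$-integral say,
one by one, that the family is $A$-linear, is $C$-colinear, and splits the
coaction. No antipode, bicomodule or coring is needed.
\end{abstract}

\section{Introduction}
The classical proof of Maschke's Theorem turns a linear projection into an
equivariant one by averaging over a finite group. For a Hopf algebra, the average
is taken with the help of an integral (Larson and Sweedler \cite{LS}). In both
cases averaging is functorial and leaves equivariant maps unchanged. These two
properties define the {\it separable functors} of \cite{NvBvO}.

Let $(H,A,C)$ be a Doi-Hopf datum, and let $F$ be the functor that forgets the
$C$-coaction of a Doi-Hopf module. The main result of Caenepeel, Ion, Militaru
and Zhu \cite[Theorem 3.7]{CIMZ} states that $F$ is separable if there is a total
$A$-integral $C\to\Hom(C,A)$, and conversely if $H$ has an antipode.
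Brzezi\'nski extended the result to entwined modules \cite{B1} and to corings
\cite[Theorem 3.5]{B2}, so the antipode is known to be superfluous. Another
treatment is \cite[Section 4]{BCMZ}, and there is an abstract version for monads
\cite[Proposition 6.3]{BV}, \cite[2.9]{BBW}. The simplest earlier proof of the
integral criterion that we know is the one in \cite{B2}.

The proofs in \cite{CIMZ}, \cite{BCMZ} and \cite{B2} have two halves. The first
starts from a natural retraction of the coaction, shows that its component at
$C\ot A$ respects a second action and a second coaction, and extracts the axioms
of an integral from this. The second builds a retraction from an integral and
checks its properties.

In this note we show that the extra structures can be dropped, and that the two
halves then become one. We first describe all natural families of
{\it $k$-linear} maps $C\ot M\to M$. They correspond to arbitrary linear maps
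$\theta:\ C\ot C\to A$, so nothing has to be proved about $\theta$ at this stage.
We then substitute this description into the three equations that a retraction
must satisfy. Comparing coefficients gives the three axioms of a total
$A$-integral, as conditions that are both necessary and sufficient.

The ingredients have antecedents. Formula (\ref{nu}) below, and the two morphisms
used to derive it, occur in \cite[Lemma 3.2]{CIMZ}; there the derivation relies
on the second action and coaction. Menini and Militaru \cite{MM} studied
retractions that are colinear but need not be $A$-linear. Describing natural
operations first and translating identities afterwards is a standard method in
Tannaka reconstruction, and Brugui\`eres and Virelizier use it systematically for
monads \cite[Section 1]{BV}. Our contribution is the shorter proof that results
when this method is applied with the action and the coaction both forgotten.

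Section \ref{prel} fixes the notation. The criterion is proved in Section
\ref{forget}. Sections \ref{five} and \ref{maschke} supply the remaining
assertions of \cite[Theorem 3.7]{CIMZ}, and in Section \ref{appl} we recover some
related results.

\section{Preliminary results}\label{prel}
We work over a commutative ring $k$. All maps between $k$-modules are
$k$-linear, and $\ot$ and $\Hom$ are taken over $k$. Comultiplications and left
coactions are written $\Delta(c)=\sum c_{(1)}\ot c_{(2)}$ and
$\rho_M(m)=\sum m\s{-1}\ot m\s{0}$. Identity maps are denoted by $I$.

\subsection{Doi-Hopf modules}
A {\it Doi-Hopf datum} $(H,A,C)$ consists of a bialgebra $H$, a left
$H$-comodule algebra $A$ and a right $H$-module coalgebra $C$. As in
\cite{CIMZ}, $C$ is supposed to be flat over $k$; we use this only in part 2) of
Theorem \ref{main}. A {\it Doi-Hopf module} (\cite{D}, \cite{K}) is a right
$A$-module $M$ with a left $C$-coaction such that
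\begin{equation}\label{comp}
\rho_M(ma)=\sum m\s{-1}a\s{-1}\ot m\s{0}a\s{0}.
\end{equation}
These modules form a category $\Cc={}^C\Mm(H)_A$, and the word {\it morphism}
will be reserved for its arrows, the $A$-linear $C$-colinear maps. Let
$F:\ \Cc\to\Mm_A$ be the forgetful functor. Its right adjoint $G$ is given by
$G(N)=C\ot N$ and $G(f)=I_C\ot f$, where $C\ot N$ has coaction $\Delta\ot I_N$
and action
$$(c\ot n)a=\sum ca\s{-1}\ot na\s{0}.$$
By (\ref{comp}) and coassociativity, $\rho_M:\ M\to C\ot M$ is a morphism. The
map $\delta_N=\varepsilon\ot I_N:\ C\ot N\to N$ is $A$-linear and natural in
$N\in\Mm_A$, and $\delta_M\rho_M=I_M$.

For $m\in M\in\Cc$, let $l_m:\ A\to M$ be the $A$-linear map $a\mapsto ma$.
Given a $k$-module $Y$ and a map $f:\ C\to Y\ot A$, we put
$$m\trl f=\sum (I_Y\ot l_{m\s{0}})\bigl(f(m\s{-1})\bigr)\in Y\ot M.$$
We only need $Y=C$ and $Y=k$. In the second case
$m\trl f=\sum m\s{0}f(m\s{-1})$ is the usual action of Koppinen's smash product
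\cite{K}. For $M=C\ot A$ and $m=d\ot 1$, the counit property and the
$A$-linearity of $\delta_A$ give $(I_Y\ot\delta_A)\bigl((d\ot 1)\trl f\bigr)=f(d)$.
So we may {\it compare coefficients}:
\begin{equation}\label{cancel}
m\trl f=m\trl g\ \mbox{ for all }m\in M\in\Cc
\quad\Longleftrightarrow\quad f=g.
\end{equation}

\subsection{Separable functors}
By definition \cite{NvBvO}, $F$ is {\it separable} if one can assign a morphism
$P(f):\ M\to N$ to each $A$-linear map $f:\ M\to N$ between objects of $\Cc$, in
such a way that
\begin{equation}\label{P}
P(I_M)=I_M\quad\mbox{and}\quad P(vfu)=vP(f)u
\end{equation}
for all morphisms $u,v$ for which the composite is defined. In particular,
$P(u)=u$ for every morphism $u$. We recall the criterion of Rafael \cite{Raf}
and del R\'{\i}o \cite{R}, with its proof.

\begin{lemma}\label{rafael}
$F$ is separable if and only if there are morphisms $\nu_M:\ C\ot M\to M$,
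natural in $M\in\Cc$, with $\nu_M\rho_M=I_M$.
\end{lemma}

\begin{proof}
Given $P$, take $\nu_M=P(\delta_M)$. By (\ref{P}),
$\nu_M\rho_M=P(\delta_M\rho_M)=I_M$, and
$u\nu_M=P(u\delta_M)=P(\delta_NG(u))=\nu_NG(u)$ for any morphism $u:\ M\to N$.
Given $\nu$, take $P(f)=\nu_NG(f)\rho_M$. Then $P(I_M)=I_M$, and the second
equation in (\ref{P}) holds because $\nu$ and $\rho$ are natural.
\end{proof}

\section{The Separability Theorem for Doi-Hopf modules}
\subsection{The forgetful functor}\label{forget}
An {\it operation} will be a family of $k$-linear maps $\nu_M:\ C\ot M\to M$
($M\in\Cc$) such that $u\nu_M=\nu_N(I_C\ot u)$ for every morphism $u:\ M\to N$.
The $\nu_M$ are not required to be $A$-linear or $C$-colinear.

\begin{lemma}\label{coef}
The formula
\begin{equation}\label{nu}
\nu_M(c\ot m)=\sum m\s{0}\,\theta(c\ot m\s{-1})
\end{equation}
gives a bijection between maps $\theta:\ C\ot C\to A$ and operations $\nu$.
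\end{lemma}

\begin{proof}
Formula (\ref{nu}) defines an operation, since morphisms preserve the action and
the coaction, and it determines $\theta$ by (\ref{cancel}). Let $\nu$ be any
operation, and put $\theta(c\ot d)=\delta_A\nu_{C\ot A}(c\ot d\ot 1)$. For
$n\in M$, naturality with respect to $G(l_n):\ C\ot A\to C\ot M$ gives
$$\delta_M\nu_{C\ot M}(c\ot d\ot n)
=\delta_MG(l_n)\nu_{C\ot A}(c\ot d\ot 1)=n\,\theta(c\ot d).$$
Naturality with respect to $\rho_M$ now gives
\begin{align*}
\nu_M(c\ot m)=\delta_M\rho_M\nu_M(c\ot m)
&=\sum\delta_M\nu_{C\ot M}(c\ot m\s{-1}\ot m\s{0})\\
&=\sum m\s{0}\,\theta(c\ot m\s{-1}).\qedhere
\end{align*}
\end{proof}

We call $\theta$ the {\it coefficient} of $\nu$. Consider the following
conditions from \cite{CIMZ}, each required for all $c,d\in C$ and $a\in A$:
\begin{align}
\sum a\s{0}\,\theta(ca\s{-2}\ot da\s{-1})&=\theta(c\ot d)\,a,\label{I1}\\
\sum d_{(2)}\theta(c\ot d_{(1)})\s{-1}\ot\theta(c\ot d_{(1)})\s{0}
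&=\sum c_{(1)}\ot\theta(c_{(2)}\ot d),\label{I2}\\
\sum\theta(d_{(1)}\ot d_{(2)})&=\varepsilon(d)1_A.\label{I3}
\end{align}

\begin{definition}[\cite{CIMZ}]
A map $\gamma:\ C\to\Hom(C,A)$ is an {\it $A$-integral} if
$\theta(c\ot d)=\gamma(c)(d)$ satisfies (\ref{I1}) and (\ref{I2}). It is
{\it total}, or {\it normalized}, if (\ref{I3}) holds as well.
\end{definition}

\begin{theorem}\label{dict}
Let $\nu$ be an operation with coefficient $\theta$.\\
a) Every $\nu_M$ is $A$-linear if and only if (\ref{I1}) holds.\\
b) Every $\nu_M$ is $C$-colinear if and only if (\ref{I2}) holds.\\
c) $\nu_M\rho_M=I_M$ for every $M$ if and only if (\ref{I3}) holds.\\
Hence $F$ is separable if and only if there is a total $A$-integral.
\end{theorem}

\begin{proof}
The three properties of $\nu$ are expressed by the equations
\begin{align*}
\nu_M((c\ot m)a)&=\nu_M(c\ot m)a,\\
\rho_M\nu_M(c\ot m)&=\sum c_{(1)}\ot\nu_M(c_{(2)}\ot m),\\
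\nu_M\rho_M(m)&=m.
\end{align*}
When we substitute (\ref{nu}) and use (\ref{comp}), they become
\begin{align*}
\sum m\s{0}a\s{0}\,\theta(ca\s{-2}\ot m\s{-1}a\s{-1})
&=\sum m\s{0}\theta(c\ot m\s{-1})a,\\
\sum m\s{-1}\theta(c\ot m\s{-2})\s{-1}\ot m\s{0}\theta(c\ot m\s{-2})\s{0}
&=\sum c_{(1)}\ot m\s{0}\theta(c_{(2)}\ot m\s{-1}),\\
\sum m\s{0}\theta(m\s{-2}\ot m\s{-1})&=\sum m\s{0}\varepsilon(m\s{-1}).
\end{align*}
For fixed $c$ and $a$, each line reads $m\trl f=m\trl g$, where $f(d)$ and $g(d)$
are the two sides of (\ref{I1}), (\ref{I2}) and (\ref{I3}) respectively. So a), b)
and c) are instances of (\ref{cancel}). The last statement follows by Lemmas
\ref{rafael} and \ref{coef}.
\end{proof}

\begin{remark}
The criterion is now proved, and we can say which steps have been saved.

In \cite{CIMZ}, necessity is obtained by making $C\ot A$ into a left $A$-module
and, using the antipode, a right $C$-comodule. One proves that $\nu_{C\ot A}$
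respects both structures, and converts the resulting conditions, through the
modules $V_1$ and $V_2$ below, into (\ref{I1}) and (\ref{I2}). In \cite{B2}, one
passes to the associated coring, proves left linearity and left colinearity of
the component of $\nu$ at the coring, and equates two expressions for that
component; the outcome is then translated back into a map $C\ot C\to A$. Both
papers go on to prove sufficiency by a separate computation. The proof of
Theorem \ref{dict} consists only of the substitutions that this last computation
needs anyway. Lemma \ref{coef} and (\ref{cancel}) make them reversible.

The route through (co)monads requires two translations: from natural
transformations on $\Cc$ to natural transformations on $\Mm_A$, and from these to
maps $C\ot C\to A$. Treating $A$-linearity as one more equation reduces them to
one.
\end{remark}

\subsection{Other descriptions of integrals}\label{five}
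In \cite{CIMZ} the criterion is stated in terms of any one of five $k$-modules
$V_1,\ldots,V_5$. We did not need to pass between them, but we do so now in order
to obtain the full statement. View $C\ot A$ and $\Hom(C,A)$ as $A$-bimodules,
using the right action on $G(A)$ and
$$b(c\ot a)=c\ot ba,\qquad (b\cdot f\cdot a)(d)=\sum b\s{0}f(db\s{-1})a.$$
$V_3$ is the module of maps $\theta$ satisfying (\ref{I1}) and (\ref{I2}), and
$V_4$ is the module of $A$-integrals. $V_5$ is the module of $A$-bimodule maps
$\psi:\ C\ot A\to\Hom(C,A)$ for which $\theta(c\ot d)=\psi(c\ot 1)(d)$ satisfies
(\ref{I2}). In these three cases, {\it normalized} means that (\ref{I3}) holds.

$V_2$ is the module of maps $\lambda:\ C\ot C\to C\ot A$ with
\begin{align}
\sum a\s{0}\lambda(ca\s{-2}\ot da\s{-1})&=\lambda(c\ot d)a,\label{L1}\\
\sum (d_{(2)}\ot 1)\,\delta_A\bigl(\lambda(c\ot d_{(1)})\bigr)
&=\lambda(c\ot d),\label{L2}\\
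\sum c_{(1)}\ot\lambda(c_{(2)}\ot d)&=\rho_{C\ot A}\lambda(c\ot d).\label{L3}
\end{align}
$V_1$ is the module of morphisms $\mu:\ G(C\ot A)\to C\ot A$ of the form
$\mu(c\ot d\ot a)=a\lambda(c\ot d)$, with $\lambda$ satisfying (\ref{L2}). In
these two cases, {\it normalized} means that
$\sum\lambda(c_{(1)}\ot c_{(2)})=c\ot 1$ for all $c\in C$.

\begin{proposition}[\cite{CIMZ}]\label{Vi}
There are isomorphisms $V_1\cong\cdots\cong V_5$ under which the normalized
elements correspond.
\end{proposition}

\begin{proof}
The map $\mu(c\ot d\ot a)=a\lambda(c\ot d)$ determines $\lambda$. It is right
$A$-linear exactly when (\ref{L1}) holds, and colinear exactly when (\ref{L3})
holds. Thus $V_1\cong V_2$.

The solutions of (\ref{L3}) are the maps
$\lambda(c\ot d)=\sum c_{(1)}\ot\theta(c_{(2)}\ot d)$, and $\theta=\delta_A\lambda$;
to see that every solution has this form, apply $I_C\ot\delta_A$. For such a
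$\lambda$, condition (\ref{L2}) is (\ref{I2}), while (\ref{L1}) and the
normalization read
\begin{align*}
\sum c_{(1)}a\s{-3}\ot a\s{0}\theta(c_{(2)}a\s{-2}\ot da\s{-1})
&=\sum c_{(1)}a\s{-1}\ot\theta(c_{(2)}\ot d)a\s{0},\\
\sum c_{(1)}\ot\theta(c_{(2)}\ot c_{(3)})&=c\ot 1.
\end{align*}
These follow from (\ref{I1}) and (\ref{I3}) respectively, and give them back when
$\delta_A$ is applied. Thus $V_2\cong V_3$. By definition, $V_3\cong V_4$.

Finally, the left $A$-linear maps $C\ot A\to\Hom(C,A)$ are the maps
$\psi(c\ot a)=a\cdot\gamma(c)$, with $\gamma:\ C\to\Hom(C,A)$ arbitrary. Such a
map is right $A$-linear exactly when
$\sum a\s{0}\cdot\gamma(ca\s{-1})=\gamma(c)\cdot a$ for all $a$ and $c$.
Evaluated at $d$, this is (\ref{I1}). Thus $V_4\cong V_5$.
\end{proof}

\subsection{Maschke's Theorem}\label{maschke}
We can now assemble \cite[Theorem 3.7]{CIMZ}, with the converse valid for every
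bialgebra. Parts 1) and 2) are the usual consequences of separability (compare
\cite{NvBvO}).

\begin{theorem}\label{main}
For a Doi-Hopf datum $(H,A,C)$ over a bialgebra $H$, the following are
equivalent:\\
(i) the forgetful functor $F:\ {}^C\Mm(H)_A\to\Mm_A$ is separable;\\
(ii) there is a total $A$-integral $\gamma:\ C\to\Hom(C,A)$;\\
(iii) one, and then each, of $V_1,\ldots,V_5$ contains a normalized element.\\
If these conditions are satisfied, then:\\
1) a morphism with an $A$-linear retraction (resp.\ section) has a retraction
(resp.\ section) in ${}^C\Mm(H)_A$;\\
2) a Doi-Hopf module that is projective, injective or semisimple over $A$ has the
same property in ${}^C\Mm(H)_A$.
\end{theorem}

\begin{proof}
The equivalences are Theorem \ref{dict} and Proposition \ref{Vi}. Let $P$ be as
in (\ref{P}).

1) If $u$ is a morphism, $r$ is $A$-linear and $ru=I$, then $P(r)u=P(ru)=I$.
Likewise $us=I$ gives $uP(s)=I$.

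2) Since $C$ is flat, the kernel and the cokernel in $\Mm_A$ of a morphism
inherit a coaction. Hence monomorphisms of $\Cc$ are injective and epimorphisms
are surjective. Let $M$ be projective over $A$, $p:\ N'\to N$ an epimorphism and
$u:\ M\to N$ a morphism. Then $u=pf$ for some $A$-linear $f$, and
$u=P(u)=pP(f)$. Let $M$ be injective over $A$, $j:\ N\to N'$ a monomorphism and
$u:\ N\to M$ a morphism. Then $u=fj$ for some $A$-linear $f$, and $u=P(f)j$.

If $M$ is semisimple over $A$, then by 1) every inclusion between subobjects of
$M$ splits in $\Cc$. As for modules, it follows that $M$ equals the sum $S$ of its
simple subobjects. Indeed, suppose that $m\in M\setminus S$. By Zorn's Lemma there
is a subobject $K\supseteq S$ maximal with $m\notin K$. Write $M=K\oplus L$. Then
$L$ is neither zero nor simple, so $L=L_1\oplus L_2$ with both summands nonzero.
Maximality gives $m\in(K\oplus L_1)\cap(K\oplus L_2)=K$, a contradiction.
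\end{proof}

\section{Applications and examples}\label{appl}
\subsection{The algebra of integrals}
By parts a) and b) of Theorem \ref{dict}, taking coefficients identifies the
natural transformations $GF\to 1_\Cc$ with $V_3$. Together with Proposition
\ref{Vi}, this gives \cite[Theorem 3.3]{CIMZ} for any bialgebra. If two such
transformations $\nu,\nu'$ have coefficients $\theta,\theta'$, then (\ref{nu}) and
the colinearity of $\nu_M$ give
$$\nu'_M\rho_M\nu_M(c\ot m)=\sum\nu_M(c_{(3)}\ot m)\,\theta'(c_{(1)}\ot c_{(2)}).$$
So the coefficient of $\nu'\rho\nu$ is
$c\ot d\mapsto\sum\theta(c_{(3)}\ot d)\theta'(c_{(1)}\ot c_{(2)})$. This is the
product on $V_3$ found in \cite{CIMZ}. No computation is needed to see that it
satisfies (\ref{I1}) and (\ref{I2}), because $\nu'_M\rho_M\nu_M$ is a morphism.

\subsection{Colinear retractions}
The three parts of Theorem \ref{dict} can be used separately. By b) and c), the
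coaction has a natural $C$-colinear retraction if and only if some $\theta$
satisfies (\ref{I2}) and (\ref{I3}). This is the characterization of total
integrals due to Menini and Militaru \cite{MM}.

\subsection{Graded modules}
Let $\Gamma$ be a group, $A$ a $\Gamma$-graded algebra and $X$ a right
$\Gamma$-set. The Doi-Hopf modules for $(k\Gamma,A,kX)$ are the $A$-modules
$M=\bigoplus_{x\in X}M_x$ with $M_xA_g\subseteq M_{xg}$. Taking homogeneous
components, $\nu_M(x\ot m)=m_x$, is an operation with all three properties of
Theorem \ref{dict}. Its coefficient sends $x\ot y$ to $1_A$ if $x=y$, and to $0$
otherwise. This is the total $A$-integral exhibited in \cite{CIMZ}, and the
corresponding average is $P(f)(m)=\sum_x f(m_x)_x$.

\end{document}
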